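# A tail inequality and a short proof of the existence of prescribed-energy connecting orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessio, Montecchiari and Zuniga proved that if a sublevel set $\{V\le c\}$ splits into two pieces and the action has a bounded minimizing sequence, then $\ddot u=\nabla V(u)$ has a brake, homoclinic or heteroclinic orbit of energy $-c$ joining the pieces. We give a short proof. It rests on one inequality: the action of a tail of an almost minimizing curve is controlled by the distance to the set where that tail ends. This inequality passes to weak limits and forces the limit to have the right ends. No lower bound on the action and no concentration lemma are needed. We also show by examples that two clauses of the original statement must be qualified.

## 1. The theorem

Let $V\in C^1(\mathbb R^N)$ and $c\in\mathbb R$, and assume

**(S)** $\{V\le c\}=A\cup B$, where $A$ and $B$ are nonempty, closed and disjoint.

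Write $d_A,d_B$ for the Euclidean distances to $A$ and $B$. Let $\Gamma$ be the set of $q\in H^1_{\rm loc}(\mathbb R,\mathbb R^N)$ with
$$V(q(t))\ge c\ \text{ for all }t,\qquad \liminf_{t\to-\infty}d_A(q(t))=\liminf_{t\to+\infty}d_B(q(t))=0.$$
For an interval $I$, put
$$J_I(q)=\int_I\Big(\tfrac12|\dot q|^2+V(q)-c\Big)\,dt,\qquad J=J_{\mathbb R},\qquad m=\inf_\Gamma J.$$
The coercivity hypothesis is

**(C)** there is $R>0$ such that $m=\inf\{J(q):q\in\Gamma,\ \|q\|_\infty\le R\}$.

A *connecting orbit* is a bounded $u\in C^2(\mathbb R,\mathbb R^N)$ with
$$\ddot u=\nabla V(u),\qquad \tfrac12|\dot u|^2-V(u)=-c,\qquad \inf_t d_A(u(t))=\inf_t d_B(u(t))=0.$$

A time $\sigma$ is a *turning time* of $u$ if $V(u(\sigma))=c$, $\dot u(\sigma)=0$, and $u(\sigma+t)=u(\sigma-t)$ for all $t$.

We say that $u$ *comes to rest on* a set $X$ as $t\to+\infty$ (or $-\infty$) if $\dot u(t)\to0$ and $\operatorname{dist}(u(t),\Omega)\to0$ for some compact connected set
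$$\Omega\subset X\cap\{V=c,\ \nabla V=0\}.$$

**Theorem.** *Assume (S) and (C).*

**(i)** *$J$ has a minimizer on $\Gamma$ with $\|q\|_\infty\le R$.*

**(ii)** *For every bounded minimizer $q$, the set $I=\{t:V(q(t))>c\}$ is an open interval and $J_I(q)=m$. Reflection at the finite ends of $I$ extends $q|_I$ to a connecting orbit $u$ of one of the following types.*

- **(a) Brake.** *There are turning times $\sigma<\tau$ with $u(\sigma)\in A$, $u(\tau)\in B$, and $V(u)>c$ on $(\sigma,\tau)$.*
- **(b) Homoclinic.** *There is a turning time $\sigma$ with $V(u(t))>c$ for $t\ne\sigma$. The point $u(\sigma)$ lies in one of the sets $A,B$, and $u$ comes to rest on the other as $t\to\pm\infty$.*
- **(c) Heteroclinic.** *$V(u)>c$ on $\mathbb R$, and $u$ comes to rest on $A$ as $t\to-\infty$ and on $B$ as $t\to+\infty$.*

**(iii)** *Suppose that the Cauchy problem with data $(p,0)$ has a unique solution for each critical point $p$ of $V$ at level $c$. Then $\nabla V(u)\neq0$ at the turning times.*

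The hypothesis of (iii) holds if $\nabla V$ is locally Lipschitz, and it is vacuous if $c$ is a regular value.

This is Theorem 2.1 of Alessio, Montecchiari and Zuniga [1], with their assumption $\operatorname{dist}(A,B)>0$ weakened to disjointness. Our wording makes explicit two things on which their proof relies.

- They state the conclusion of (iii) for all $V\in C^1$, but prove it by invoking uniqueness for the Cauchy problem [1, Lemma 2.15]. Without uniqueness it is false (Example 1).
- They state the classification for "any such solution", and prove it for the solutions built from minimizers. For arbitrary connecting orbits it is false, even for analytic $V$ (Example 2). In Section 4 we determine exactly which orbits it covers when $\nabla V$ is locally Lipschitz.

## 2. Previous proofs and what is new

Heteroclinics between isolated wells have been constructed in many ways:

- by direct minimization (Rabinowitz [8]; Fusco, Gronchi and Novaga [5]);
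- by imposing constraints and then removing them (Alikakos and Fusco [2]; Sourdis [10]);
- by counting transitions (Smyrnelis [9]);
- as geodesics of the Jacobi metric (Monteil and Santambrogio [7]; Zuniga and Sternberg [11]).

The three types of orbit were treated together by Antonopoulos and Smyrnelis [3] and by Fusco, Gronchi and Novaga [4], for $V\in C^2$ with $\partial\{V>c\}$ compact. The general theorem is due to [1]. Isneri and Montecchiari [6] extended it to quasilinear systems in 2026.

The proofs in [1] and [6, §3.1] obtain compactness by the same route. They bound from below the action needed to cross a region where $V>c$. They deduce that $m>0$ and that bounded curves of finite action converge to $A$ and $B$. They then prove a concentration lemma, with several interdependent small constants, which confines the transition of every normalized almost minimizer to a fixed time interval.

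**What is new** is the replacement of that route by the tail inequality (1) below. It holds at every time, has one explicit constant, and passes to weak limits. Its limit (3) identifies the ends of the limit curve, whether they are reached in finite or infinite time.

| Ingredient of [1] | Here |
|---|---|
| Crossing estimate and $m>0$ (Remarks 2.4, 2.5; Lemma 2.6) | not needed |
| Concentration lemma (Lemma 2.8) | not needed |
| Limits at infinity and admissibility of the weak limit (Lemmas 2.7, 2.9) | from (3) and integrability |
| Contact times and constancy beyond them (Lemmas 2.11, 2.12) | from (3) |
| Energy identity by half-line dilations and cases (Lemmas 2.13, 2.14) | one rescaling |

The other ingredients are known. Replacing a tail by a segment is a classical comparison, also used in [1]. Taking the limit before identifying its ends follows [4, Lemma 2.2], where a return to the starting component is excluded by an appeal to minimality, with no estimate written out. Inequality (3) is modelled on calibration by a distance function, as in weak KAM theory. The rescaling in Step 3 appears in [4] and [9], and Step 4 is standard and close to [1].

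The proof uses no result from these papers. It needs only the Arzelà–Ascoli theorem, weak compactness in $L^2$, Fatou's lemma and elementary analysis.

## 3. Proof of the theorem

Replacing $V$ by $V-c$, we assume $c=0$. Then $V>0$ exactly off $A\cup B$, and the integrand of $J$ is nonnegative on $\Gamma$.

### Step 1. The tail inequality

Let $K$ be the closed ball of radius $2R+d_A(0)+d_B(0)$ about the origin. If $|x|\le R$, the points of $A$ and of $B$ nearest to $x$ lie in $K$. Put $C=\frac12+\max_K|V|$. A segment in $K$ of length $\ell$, run at unit speed, has action at most $C\ell$.

**Lemma.** *We have $m<\infty$. If $q\in\Gamma$, $\|q\|_\infty\le R$ and $J(q)<\infty$, then for every $t$*
$$
\begin{aligned}
J_{(-\infty,t)}(q)&\le C\,d_A(q(t))+J(q)-m,\\
J_{(t,\infty)}(q)&\le C\,d_B(q(t))+J(q)-m.
\end{aligned}\tag{1}
$$

*Proof.* If a segment in $K$ of length $\ell$ meets both $A$ and $B$, then $m\le C\ell$. Indeed, on a shortest subsegment from $A$ to $B$, we have $V>0$ in the interior and hence $V=0$ at the ends. Running along it at unit speed, and resting before and after, gives an element of $\Gamma$. In particular $m<\infty$.

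The first inequality in (1) says that
$$m\le C\,d_A(q(t))+J_{(t,\infty)}(q).\tag{2}$$
Let $a\in A$ be nearest to $q(t)$. If the segment $[a,q(t)]$ meets $B$, then (2) follows from the previous paragraph. Otherwise the segment meets $A\cup B$ only at $a$, so $V\ge0$ on it and $V(a)=0$. (If $a=q(t)$, this holds because $q\in\Gamma$.) The curve that rests at $a$, runs along the segment, and then follows $q|_{[t,\infty)}$ belongs to $\Gamma$. This gives (2). The second inequality is symmetric. ∎

### Step 2. Existence of a minimizer

By (C), choose $q_n\in\Gamma$ with $\|q_n\|_\infty\le R$ and $J(q_n)\to m$. Each $q_n$ has a limit point in $A$ and one in $B$, so $d_A-d_B$ changes sign along it. Translate time so that
$$d_A(q_n(0))=d_B(q_n(0)).$$

The derivatives $\dot q_n$ are bounded in $L^2(\mathbb R)$. Along a subsequence, $q_n\to q$ locally uniformly and $\dot q_n\rightharpoonup\dot q$ in $L^2$. Then $\|q\|_\infty\le R$ and $V(q)\ge0$. By weak lower semicontinuity of the norm and Fatou's lemma, $J_I(q)\le\liminf J_I(q_n)$ for every interval $I$. Hence $J(q)\le m$, and (1) gives, for all $t$,
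$$J_{(-\infty,t)}(q)\le C\,d_A(q(t)),\qquad J_{(t,\infty)}(q)\le C\,d_B(q(t)).\tag{3}$$

The point $q(0)$ is equidistant from the disjoint closed sets $A$ and $B$, so it lies in neither. Thus $V(q(0))>0$, and both $J_{(-\infty,0)}(q)$ and $J_{(0,\infty)}(q)$ are positive. By (3),
$$\inf_{t\ge0}d_A(q(t))>0,\qquad \inf_{t\le0}d_B(q(t))>0.\tag{4}$$

The function $V\circ q$ is integrable. It is also uniformly continuous, because $q$ is bounded and $\dot q\in L^2$. Therefore $V(q(t))\to0$ as $t\to\pm\infty$, and all limit points of $q$ at $\pm\infty$ lie in $\{V=0\}\subset A\cup B$. By (4), those at $-\infty$ lie in $A$ and those at $+\infty$ lie in $B$. So $q\in\Gamma$ and $J(q)=m$. This proves (i).

Every bounded minimizer has all these properties after a time translation: enlarge $R$ and apply the argument to the constant sequence. From now on, $q$ is any such minimizer.

### Step 3. The equation and the energy

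Let $I=(\alpha,\omega)$ be the component of $\{t:V(q(t))>0\}$ containing $0$. If $\omega<\infty$, then $V(q(\omega))=0$, so $q(\omega)\in B$ by (4), and $J_{(\omega,\infty)}(q)=0$ by (3). Likewise, if $\alpha>-\infty$, then $q(\alpha)\in A$ and $J_{(-\infty,\alpha)}(q)=0$. Hence $I$ is the only component, and $J_I(q)=m$.

For $\varphi\in C_c^\infty(I,\mathbb R^N)$ and small $|\varepsilon|$, we have $q+\varepsilon\varphi\in\Gamma$. So $\ddot q=\nabla V(q)$ weakly on $I$. The right side is continuous, so $q$ is a $C^2$ solution on $I$.

Given $[s,t]\subset I$ and $\lambda>0$, rescale time on $[s,t]$ by the factor $\lambda$ and shift the rest of the curve accordingly. The new curve lies in $\Gamma$ and has action
$$m+(\lambda^{-1}-1)\int_s^t\tfrac12|\dot q|^2+(\lambda-1)\int_s^tV(q).$$
This is minimal at $\lambda=1$, so the two integrals are equal. Since $s$ and $t$ are arbitrary,
$$\tfrac12|\dot q|^2=V(q)\quad\text{on }I.\tag{5}$$

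### Step 4. The ends

At each end of $I$, finite or not, $V(q)\to0$, and so $\dot q\to0$ by (5). We treat $\omega$. The end $\alpha$ is the same, with $A$ in place of $B$.

If $\omega<\infty$, then $\dot q\to0$ and $\ddot q\to\nabla V(q(\omega))$ as $t\uparrow\omega$. So even reflection about $\omega$ continues $q|_I$ as a $C^2$ solution of zero energy. It has turning time $\omega$, and $q(\omega)\in B$.

If $\omega=\infty$, let $\Omega$ be the set of limit points of $q$ at $+\infty$. As for any bounded continuous curve, $\Omega$ is nonempty, compact and connected, and $\operatorname{dist}(q(t),\Omega)\to0$. By Step 2, $\Omega\subset B\cap\{V=0\}$. Let $q(t_k)\to p\in\Omega$ with $t_k\to\infty$. Since $\dot q\to0$, we have $q(t_k+s)\to p$ uniformly for $s\in[0,1]$. Therefore
$$\nabla V(p)=\lim_k\int_0^1\nabla V(q(t_k+s))\,ds=\lim_k\big(\dot q(t_k+1)-\dot q(t_k)\big)=0.\tag{6}$$
Thus $q$ comes to rest on $B$.

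Now reflect $q|_I$ at the finite ends of $I$, repeatedly if there are two. The result is a connecting orbit $u$. It has type (a), (b) or (c) according as $I$ has two, one or no finite ends. This proves (ii).

Finally, if $\nabla V(u(\sigma))=0$ at a turning time $\sigma$, uniqueness would make $u$ constant. This contradicts $V(u(0))>0=V(u(\sigma))$ and proves (iii). ∎

## 4. The two qualifications are necessary

Nothing in this section is used in the proof above.

In both examples $N=2$, $c=0$ and $\operatorname{dist}(A,B)>0$. To verify (C), we name a segment whose nearest-point projection $P$ satisfies
$$P(A)\subset A,\qquad P(B)\subset B,\qquad 0\le V\circ P\le V\ \text{ on }\{V\ge0\}.$$
Since $P$ is $1$-Lipschitz, it follows that $P\circ q\in\Gamma$ and $J(P\circ q)\le J(q)$ for all $q\in\Gamma$. So all hypotheses of [1, Theorem 2.1] hold.

**Example 1 (part (iii) fails for general $C^1$ potentials).** Let
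$$V(x,y)=\tfrac12|1-x^2|^{3/2}+\tfrac12y^2,\qquad A=\{(-1,0)\},\quad B=\{(1,0)\}.$$
The segment is $[-1,1]\times\{0\}$. Both zeros of $V$ are critical points, so no orbit of type (a) or (b) has $\nabla V\ne0$ at a turning time.

There is also no orbit of type (c). It would have $y\equiv0$, since $y$ is bounded and $\ddot y=y$. It would then satisfy $|x|<1$ and $\dot x=(1-x^2)^{3/4}$ on all of $\mathbb R$. This is impossible, because
$$\int_{-1}^1(1-x^2)^{-3/4}\,dx<\infty.$$
So for this potential no solution has all the properties printed in [1, Theorem 2.1]. Finite-time arrival at a well is a known phenomenon; see the final remark of [7].

**Example 2 (not every connecting orbit has one of the three types).** Let
$$V(x,y)=2+\cos y-\tfrac12x^2,$$
$$A=\{x\le-\sqrt{4+2\cos y}\},\qquad B=\{x\ge\sqrt{4+2\cos y}\}.$$
The segment is $[-\sqrt2,\sqrt2]\times\{\pi\}$. The equations are $\ddot x=-x$ and $\ddot y=-\sin y$.

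The period of the pendulum is a continuous nonconstant function of its amplitude. So we can choose an oscillation $y(t)$ of amplitude $\theta\in(0,\pi)$ whose period is an irrational multiple of $2\pi$. Put $x(t)=a\cos t$ with $a=\sqrt{4+2\cos\theta}$. The energy is $\frac12a^2-\cos\theta-2=0$.

By Kronecker's theorem, the orbit is dense in $[-a,a]\times[-\theta,\theta]$. Since $(-a,\theta)\in A$ and $(a,\theta)\in B$, it is a connecting orbit. It is not periodic and its velocity does not tend to zero, so it has none of the types (a), (b), (c).

The exact scope of the classification is as follows.

**Proposition.** *Assume (S), and let $\nabla V$ be locally Lipschitz. A connecting orbit $u$ has type (a), (b) or (c), up to time reversal, if and only if it is periodic or $V(u(t))\to c$ as $|t|\to\infty$. Moreover, $\nabla V(u)\ne0$ at every turning time.*

*Proof.* Necessity is immediate from the definitions. Let $Z=\{t:V(u(t))=c\}$. On $Z$ we have $\dot u=0$. By uniqueness, each point of $Z$ is a turning time, and $\nabla V(u)\ne0$ there because $u$ is not constant.

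If $u$ is periodic, its compact orbit meets both $A$ and $B$. A shortest interval $[\sigma,\tau]$ with $u(\sigma)\in A$ and $u(\tau)\in B$ gives (a).

Suppose instead that $u$ is not periodic and $V(u(t))\to c$. Then $Z$ has at most one point, and $\dot u\to0$. Each of the two limit sets of $u$ is connected and lies in $\{V=c\}$, so it lies in $A$ or in $B$. By (6), $u$ comes to rest there.

The closure of the orbit meets both $A$ and $B$, and it can do so only in $u(Z)$ and the two limit sets. If $Z$ is one point, the limit sets coincide and we obtain (b). If $Z$ is empty, we obtain (c) up to time reversal. ∎
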